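\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,palatino,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\De}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\big\langle #1\big\rangle}

\title{The entropic Talagrand inequality for Kac's walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kac's walk is the basic stochastic model of a gas of $N$ colliding particles. Its entropy does not relax at a rate independent of $N$. We prove that it nevertheless satisfies the entropic Talagrand inequality with constants independent of $N$. More precisely, it is reverse hypercontractive uniformly in $N$ for exponents between $-3/2$ and $3/5$, and this range cannot be widened. At large times the constants in the inequality tend to one exponentially fast, up to a remainder which is doubly exponentially small. Consequently, for all initial laws with bounded entropy per particle, the reversed relative entropy per particle decays exponentially, uniformly in $N$. No moment, regularity or chaoticity assumption is needed.
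\end{abstract}

\tableofcontents

\section{Introduction and statements of the main results}

Schr\"odinger \cite{Schr} asked how a large cloud of independent particles is most likely to reach an atypical configuration. The question leads to an entropy minimization problem, whose value $\cT_t(\mu,\nu)$ is the \emph{entropic transportation cost}; see the survey \cite{Leo}. For a Langevin dynamics with invariant law $m$, Conforti \cite{Con} and Conforti and Ripani \cite{CR} studied the \emph{entropic Talagrand inequality}
\begin{equation}\label{ETI}
\cT_{s+t}(\mu,\nu)\le \frac{\cH(\mu|m)}{1-e^{-\lambda s}}+\frac{\cH(\nu|m)}{1-e^{-\lambda t}},
\end{equation}
where $\cH$ denotes relative entropy. It strengthens Talagrand's inequality \cite{Tal}. It is shown in \cite{CR} to be dual to Borell's reverse hypercontractivity \cite{Bor} with exponents restricted to $q\le0\le p$. Whether the restriction matters is left open there, and the sufficient conditions given all pass through a logarithmic Sobolev inequality. Since \eqref{ETI} makes sense for any reversible Markov process, one may ask whether it can describe the relaxation of a system to which the usual entropy method does not apply.

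We show that it can, for the classical example of such a system. Let $N\ge2$, let $\Sp=\{v\in\R^N:|v|^2=N\}$, and let $m$ be the uniform probability on $\Sp$. \emph{Kac's walk} \cite{Kac} has semigroup $P_t=e^{tL}$, with
\[
Lf(v)=\frac1N\sum_{i\ne j}\int_{O_{ij}}\big(f(gv)-f(v)\big)\,\De g .
\]
Here $O_{ij}$ is the orthogonal group of the plane $(v_i,v_j)$ and $\De g$ is its Haar probability. A collision thus replaces $(v_i,v_j)$ by a uniform point of the circle with the same energy.

Kac's aim was to obtain rates of convergence to equilibrium which do not deteriorate with $N$. The spectral gap is indeed bounded below \cite{Jan,CCL,Mas}, but the $L^2$ distance of a chaotic law to $m$ is exponentially large in $N$. Entropy has the correct size, proportional to $N$. However, the linear bound of entropy by entropy production, which is the $N$-particle form of Cercignani's conjecture, fails: the best constant is essentially of order $1/N$ \cite{Vil,CCLLV,Ein}. The entropy itself does not decay uniformly either, see \cite{CLu} for the limiting equation and Proposition \ref{slow} below. The positive results that we know of require additional moments, regularity or chaoticity \cite{MM,CCE}, concern Wasserstein distances \cite{Hau}, or start at times of order $\log N$ \cite{PS}.

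Our main results are the following. All constants are independent of $N$, and $\mu,\nu$ are arbitrary probability measures on $\Sp$.

\begin{itemize}
\item \emph{The entropic Talagrand inequality} (Corollary \ref{corETI}). There is $\lambda>0$ such that for all $s,t>0$,
\[
\cT_{s+t}(\mu,\nu)\le\theta(s)\cH(\mu|m)+\theta(t)\cH(\nu|m),\qquad \theta(t)=\max\Big\{2,\frac1{1-e^{-\lambda t}}\Big\}.
\]
\item \emph{The range of reverse hypercontractivity} (Theorem \ref{RH}). The bound $\|P_tf\|_q\ge\|f\|_p$ holds at a rate independent of $N$ for $p,q$ in any compact subinterval of $(-3/2,3/5)$. It fails to do so when $p>3/5$.
\item \emph{Exponential relaxation} (Theorem \ref{long}). There are $C,\lambda>0$ such that for $t\ge1$,
\begin{equation}\label{main}
\cH(m|\mu P_t)\le\cT_t(\mu,m)-\cH(\mu|m)\le Ce^{-\lambda t}\Big(\cH(\mu|m)+N\exp(-e^{\lambda t})\Big).
\end{equation}
\end{itemize}

Inequality \eqref{main} gives a positive answer to Kac's problem for all initial data, provided that the two arguments of the relative entropy are exchanged at time $t$. The obstruction to the decay of $\cH(\mu P_t|m)$ comes from a few very fast particles, which take a long time to share their energy. Forcing them to do so early costs little entropy, and the entropic cost registers this.

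The first two results rest on a corrected form of Cercignani's inequality, Theorem \ref{EP}. In the terminology of Mossel, Oleszkiewicz and Sen \cite{MOS}, it states that the $p$-logarithmic Sobolev inequality holds uniformly in $N$ for $p<3/5$ and fails for $p>3/5$. Cercignani's inequality is the case $p=1$.

Several ingredients come from earlier work. The idea of differentiating an entropy production along the heat flow of the sphere is Villani's \cite{Vil}, as is inequality \eqref{villani} below. The passage to reverse hypercontractivity is Gross' argument \cite{Gro}, in the form of \cite{MOS}. The mixtures of Maxwellians which give optimality follow \cite{BC,CCLLV}. The contraction of energy differences used in Proposition \ref{tangent} appears in \cite{Hau,PS}, and entropy bounds on the sphere are derived from contraction properties in \cite{CS}. To our knowledge, the treatment of fast particles in Theorem \ref{EP} and the accelerated dynamics leading to \eqref{main} are new.

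We do not decide the endpoint $p=3/5$. We also do not know whether the last term in \eqref{main} can be dropped, which would give \eqref{ETI} for all $s,t$ with a single $\lambda$. We treat only Kac's original model, and make no claim about Langevin dynamics.

\subsubsection*{Organization of the article}
The rest of Section 1 introduces the entropic cost and the entropy productions. Section 2 contains Theorem \ref{EP}, its optimality and its consequences at bounded times. Section 3 deals with large times. The known facts that we use are stated in the appendix.

\subsection{Schr\"odinger problem and entropic transportation cost}

Let $R_{0t}(\De v\,\De v')=m(\De v)P_t(v,\De v')$. This measure is symmetric. Writing $\Pi(\mu,\nu)$ for the set of couplings, we put
\[
\cT_t(\mu,\nu)=\inf_{\pi\in\Pi(\mu,\nu)}\cH(\pi|R_{0t}),\qquad
\cT_t(\nu|\mu)=\inf_{\pi\in\Pi(\mu,\nu)}\cH(\pi|\mu\otimes P_t).
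\]
The chain rule for entropy gives $\cT_t(\mu,\nu)=\cH(\mu|m)+\cT_t(\nu|\mu)$, and projecting on the second coordinate gives $\cH(\nu|\mu P_t)\le\cT_t(\nu|\mu)$. By Lemma \ref{dual},
\begin{equation}\label{kanto}
\cT_t(\nu|\mu)=\sup_{\varphi\in C(\Sp)}\Big\{\int\varphi\,\De\nu-\int\log P_te^{\varphi}\,\De\mu\Big\}.
\end{equation}
Since $P_t$ preserves continuity, it follows that $\cT_t(\nu|\mu)$ is weakly lower semicontinuous in $\mu$, and that for any probability $\zeta$,
\begin{equation}\label{triangle}
\cT_{s+t}(\nu|\mu)\le\cT_s(\zeta|\mu)+\cT_t(\nu|\zeta).
\end{equation}
Note also that $\cT_t(\mu P_t|\mu)=0$.

\subsection{The connection with entropy production}

For a function $\Theta$ of a collision $(i,j,v,v')$ we write
\[
\av{\Theta}=\frac1N\sum_{i\ne j}\int\!\!\int_{O_{ij}}\Theta(i,j,v,gv)\,\De g\,m(\De v).
\]
This average is invariant under the exchange of $v$ and $v'$. A prime denotes evaluation at $v'$, and $w=v_i^2+v_j^2$ is the energy of the pair. For a positive function $h$ we set $K=h/h'$ and $\Ent(h)=\int h\log h\,\De m-\int h\,\De m\log\int h\,\De m$. For $a>0$ and $k\in\{1,2\}$, define
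\[
D_a(h)=\av{h(K^a-1)},\qquad \cD_k(h)=\av{(1+w)^k\,(h\log K-h+h')}.
\]
As $a\to0$, $D_a(h)/a$ tends to the usual entropy production, whereas $D_1(h)=\av{(h-h')^2/h'}$. By symmetry, $D_a(h)=\av{\Psi_a(h,h')}$, where, with $z=\log(x/y)$,
\[
\Psi_a(x,y)=\tfrac12x\,(e^{az}-1)(1-e^{-(1+a)z})=2\sqrt{xy}\,\sinh\tfrac{az}2\,\sinh\tfrac{(1+a)z}2 .
\]
These formulas show that
\begin{equation}\label{monotone}
a\mapsto \frac{D_a(h)}{a(1+a)}\quad\text{is nondecreasing.}
\end{equation}
They also show that for $a\in[2/3,1]$ and a numerical constant $C$,
\begin{equation}\label{Psi}
(\sqrt x-\sqrt y)^2+(x-y)\log\frac xy+x\Big(\frac xy\Big)^{a}\one_{x\ge2y}\le C\,\Psi_a(x,y).
\end{equation}

\section{Entropic Talagrand inequality and reverse hypercontractivity}

The results of this section follow from the next theorem.

\begin{theorem}[Entropy production]\label{EP}
For every $a>2/3$ there is $C_a<\infty$ such that, for all $N\ge2$ and all smooth $h>0$ on $\Sp$,
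\[
\Ent(h)\le C_a\,D_a(h).
\]
For $0<a<2/3$ there is no such constant.
\end{theorem}

\subsection{Entropy production along the heat flow}

Let $\Delta$ and $\nabla$ be the Laplacian and the gradient of $\Sp$. Given a smooth $h>0$, put $h_r=e^{r\Delta}h$, $\sigma=\nabla\log h\in\R^N$ and $I(h)=\int h|\sigma|^2\De m$. Lemma \ref{sphere}(i) gives $\Ent(h_1)\le e^{-1}\Ent(h)$, whence
\begin{equation}\label{debruijn}
\Ent(h)\le2\int_0^1I(h_r)\,\De r .
\end{equation}
The radial and angular components of $(\sigma_i,\sigma_j)$ are
\[
\rho=\frac{v_i\sigma_i+v_j\sigma_j}{\sqrt w},\qquad\tau=\frac{v_i\sigma_j-v_j\sigma_i}{\sqrt w}.
\]
Since $\sigma\cdot v=0$, Lagrange's identity reads $\av{hw\tau^2}=2I(h)$. We set
\[
J(h)=\av{h\,(1\vee K^a)\,\big(\tau^2+(\rho-\rho')^2\big)},\qquad I_k(h)=\av{h\,(1+w)^k\tau^2}.
\]

\begin{lemma}\label{diss}
There is a numerical $C$ such that for $a\in[2/3,1]$ and $k\in\{1,2\}$,
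\[
\int_0^1J(h_r)\,\De r\le C\,D_a(h),\qquad \int_0^1I_k(h_r)\,\De r\le C\,\cD_k(h).
\]
\end{lemma}

\begin{proof}
For $g\in O_{ij}$, both $h_r$ and $h_r\circ g$ solve the heat equation. If $\Theta(x,y)$ is smooth and $1$-homogeneous and $\omega$ is a smooth function on $\Sp$, then, omitting the index $r$ on the right,
\[
\frac{\De}{\De r}\int\omega\,\Theta(h_r,h_r\circ g)\,\De m=\int\Big(\Delta\omega\;\Theta(h,h')-\omega\,h^2\Theta_{xx}(h,h')\,|g\sigma-\sigma'|^2\Big)\De m .
\]
Given $v$ and $v'$, the element $g$ is with equal probability the rotation or the reflection which maps $v$ to $v'$. These two maps agree on the radial direction and are opposite on the angular one. Hence the conditional mean of $|g\sigma-\sigma'|^2$ is at least
\[
(\rho-\rho')^2+\tau^2+\tau'^2 ,
\]
an expression which is symmetric in $v,v'$.

Take $\omega=1$ and $\Theta=x^{1+a}y^{-a}-x$, so that $h^2\Theta_{xx}=a(1+a)hK^a$. By symmetry we may replace $hK^a$ with $\frac12(hK^a+h'K^{-a})\ge\frac12h(1\vee K^a)$. Therefore $\frac{\De}{\De r}D_a(h_r)\le-\frac12J(h_r)$, and the first bound follows.

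Now take $\omega=(1+w)^k$ and $\Theta=x\log(x/y)-x+y\ge0$, so that $h^2\Theta_{xx}=h$. We have $\Delta w=4-2w$ and $|\nabla w|^2\le4w$, hence $\Delta\omega\le C\omega$. Thus $\frac{\De}{\De r}\cD_k(h_r)\le C\cD_k(h_r)-I_k(h_r)$, and Gr\"onwall's lemma concludes.
\end{proof}

Combining the case $k=1$ with \eqref{debruijn} gives Villani's inequality
\begin{equation}\label{villani}
\Ent(h)\le C\,\cD_1(h),
\end{equation}
which extends to continuous $h>0$ by uniform approximation. The task is to remove the weight $w$. We shall do so by looking at collisions in which a fast particle shares its energy with a slow one. Either $K$ is large, and then $K^a$ replaces $w$; or it is not, and then we can move the quantity to be estimated from $v$ to $v'$. The next lemma performs this move. Let
\[
B=\{v_i'^2\ge w/4,\ v_j'^2\ge w/4\}.
\]
Given $(i,j,v)$, this event has probability $1/3$.

\begin{lemma}\label{transfer}
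For $b>0$, smooth $h>0$ and measurable $u\ge0$,
\begin{align}
\av{\one_B\one_{v_j^2\le b}\,w^{3/2}h'\,(\sigma_i'^2+\sigma_j'^2)}&\le8\sqrt b\,I(h),\label{tr1}\\
\av{\one_B\one_{v_j^2\le b}\,w^{5/2}u'}&\le16\sqrt b\,N\int u\,\De m.\label{tr2}
\end{align}
\end{lemma}

\begin{proof}
Integrate first in $v$, for fixed $v'$. The event $v_j^2\le b$ has conditional probability at most $\sqrt{b/w}$. On $B$ we have
\[
w(\sigma_i'^2+\sigma_j'^2)\le4v_j'^2\sigma_i'^2+4v_i'^2\sigma_j'^2,\qquad w^2\le16v_i'^2v_j'^2 .
\]
Sum over $i\neq j$ and use $|v'|^2=N$.
\end{proof}

\subsection{The entropy production inequality}

\begin{proof}[Proof of Theorem \ref{EP} for $a>2/3$]
By \eqref{monotone} we may assume $a\le1$, and by homogeneity $\int h\,\De m=1$. Then $\Ent(h)=\int F(h)\,\De m$ with $F(x)=x\log x-x+1\ge0$. Since $w\le N$, \eqref{villani} and \eqref{Psi} give $\Ent(h)\le CND_a(h)$. So we may assume that $N$ exceeds a numerical constant.

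Let $\ve=1/100$, and let $M\ge64/\ve$ be a threshold to be chosen at the end. Constants denoted by $C$ depend at most on $a$. Any further dependence is shown by a subscript.

\medskip\noindent\emph{Step 1: states in which the fast particles carry little energy.} Let
\[
\Omega=\Big\{v:\sum_iv_i^2\one_{v_i^2>M}\le\ve N\Big\}.
\]
We claim that for every smooth $h>0$,
\begin{equation}\label{step1}
\int_\Omega h|\sigma|^2\,\De m\le C_MJ(h)+\tfrac12I(h).
\end{equation}
Fix $v\in\Omega$, let $S=\{j:v_j^2\le M\}$ and $e=\sum_{j\in S}v_j^2\ge N/2$. We have $\sum_{j\in S}v_j\sigma_j=-\sum_{i\notin S}v_i\sigma_i$. Lagrange's identity on $S$ and the Cauchy--Schwarz inequality thus give
\[
\sum_{j\in S}\sigma_j^2=\frac1{2e}\sum_{i\ne j\in S}w\tau^2+\frac1e\Big(\sum_{j\in S}v_j\sigma_j\Big)^2\le\frac{2M}N\sum_{i\ne j}\tau^2+\sum_{i\notin S}\sigma_i^2 .
\]
Moreover $\sum_{i\notin S}\sigma_i^2\le\frac2N\sum_{i\notin S,\,j\in S}v_j^2\sigma_i^2$. With $A=\{v\in\Omega,\ v_i^2>M\ge v_j^2\}$, we obtain
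\[
\int_\Omega h|\sigma|^2\,\De m\le2M\av{h\tau^2}+12\av{\one_A\one_B\,h\,v_j^2\sigma_i^2}.
\]
We split the last average according to a parameter $\delta>0$.

If $K\ge\delta w^{3/2}$, then $w\le\delta^{-2/3}(1\vee K^a)$, and so
\[
v_j^2\sigma_i^2\le2v_i^2\sigma_j^2+2w\tau^2\le2v_i^2\sigma_j^2+2\delta^{-2/3}(1\vee K^a)\tau^2 .
\]
By the definition of $\Omega$, $\av{\one_Ahv_i^2\sigma_j^2}\le\ve I(h)$.

If $K<\delta w^{3/2}$, we use $v_j^2\le M$ together with
\[
\sigma_i^2\le\rho^2+\tau^2\le\tau^2+2(\rho-\rho')^2+2\rho'^2,\qquad
h\rho'^2\le\delta w^{3/2}h'(\sigma_i'^2+\sigma_j'^2),
\]
and we apply \eqref{tr1} with $b=M$. Altogether,
\[
\int_\Omega h|\sigma|^2\,\De m\le C_{M,\delta}J(h)+\big(24\ve+192\,\delta M^{3/2}\big)I(h),
\]
and \eqref{step1} follows by taking $\delta$ small in terms of $M$.

\medskip\noindent\emph{Step 2: the remaining states.} For $b>0$ let
\begin{equation}\label{Ub}
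U_b(v)=\sum_i(|v_i|-b)_+^2 .
\end{equation}
Take $U=U_{\sqrt M/2}$ and $\psi=(8U/(\ve N)-1)_+^2$, which is of class $C^{1,1}$. Outside $\Omega$ we have $U\ge\ve N/4$, hence $\psi\ge1$. Also $\psi\le C\one_{\Omega_1}$, where
\[
\Omega_1=\Big\{v:\sum_iv_i^2\one_{v_i^2>M/4}\ge\ve N/8\Big\}.
\]
From $\Delta v_i=-(1-1/N)v_i$ and $|\nabla v_i|\le1$ we get, almost everywhere,
\[
\Delta U\le2\,\#\{i:v_i^2>M/4\}-U\le8N/M-U,\qquad|\nabla U|^2\le4N .
\]
So $\Delta U\le0$ wherever $\psi>0$, and $\Delta\psi\le C/N$. Write $\sigma_r=\nabla\log h_r$ and integrate the identity
\[
\frac{\De}{\De r}\int\psi F(h_r)\,\De m=\int\Delta\psi\,F(h_r)\,\De m-\int\psi\,h_r|\sigma_r|^2\,\De m .
\]
Since $\Ent(h_r)\le\Ent(h)$, this yields
\[
\int_0^1\!\!\int_{\Omega^c}h_r|\sigma_r|^2\,\De m\,\De r\le C\int_{\Omega_1}F(h)\,\De m+\frac CN\Ent(h).
\]
Add to this the bound \eqref{step1} for $h_r$, integrated over $r\in[0,1]$. By Lemma \ref{diss} and \eqref{debruijn}, for $N$ larger than a numerical constant,
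\begin{equation}\label{step2}
\Ent(h)\le C_MD_a(h)+C\int_{\Omega_1}F(h)\,\De m .
\end{equation}

\medskip\noindent\emph{Step 3: splitting the fast particles.} Let
\[
G(x)=(\sqrt x-1)^2\big(1+\min\{\log_+x,N\}\big),\qquad\ell(x,w)=1+\log_+(x\wedge w).
\]
The function $F(x)$ is comparable to $(\sqrt x-1)^2(1+\log_+x)$. Therefore
\begin{equation}\label{FG}
G\le CF,\qquad F\le CG\ \text{ on }(0,e^{2N}],\qquad Nx\le CG(x)\ \text{ for }x\ge e^N .
\end{equation}
We claim that for each $\eta\in(0,1)$ there is $M_\eta\ge3$ such that, for all $x,y>0$ and $M_\e\relax_{\!}\le w\le N$ with $M_\eta$ as lower bound,
\begin{equation}\label{scalar}
\frac wN\,\ell(x,w)\,G(x)\le C_\eta\Psi_a(x,y)+\eta\,\frac{w^{5/2}}N\,G(y).
\end{equation}
There are three cases, and we use \eqref{Psi} in each.
\begin{itemize}
\item If $x\le4$, then $\ell\le3$ and $G(x)\le6(\sqrt x-\sqrt y)^2+6G(y)$. This suffices as soon as $\eta w^{3/2}\ge18$.
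\item If $x>4$ and $y\le\sqrt x$, then $x/y\ge\sqrt x>2$. The left-hand side is at most $x(1+\log x)^2\le Cx(x/y)^a$.
\item If $x>4$ and $y>\sqrt x$, then $G(x)\le C(1\vee\frac xy)G(y)$ and $\ell\le2\log w$. We are done unless $2C(1\vee\frac xy)\log w>\eta w^{3/2}$. In that event, for $M_\eta$ large, $x/y\ge2$ and $x/y\ge\eta w^{3/2}/(2C\log w)$. Since $3a/2>1$, this gives $w\log w\le C_\eta(x/y)^a$. It remains to note that the left-hand side of \eqref{scalar} is at most $4xw\log w$.
\end{itemize}

Assume now $M\ge4M_\eta$, and set
\[
\Lambda=\int G(h)\,\frac1N\sum_iv_i^2\,\ell(h,v_i^2)\one_{v_i^2>M/4}\,\De m .
\]
Apply \eqref{scalar} with $(x,y)=(h,h')$, multiply by $\one_B\one_{v_i^2>M/4}\one_{v_j^2\le2}$, and average. For every $v$, at least $N/2$ indices $j$ satisfy $v_j^2\le2$. As $w\ell(x,w)$ increases with $w$, the left-hand side is at least $\Lambda/6$. By \eqref{tr2} and \eqref{FG},
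\begin{equation}\label{step3}
\Lambda\le C_\eta D_a(h)+C\eta\,\Ent(h).
\end{equation}
Furthermore, \eqref{FG} and the definition of $\Omega_1$ give
\begin{equation}\label{step3b}
\int_{\Omega_1\cap\{h\le e^{2N}\}}F(h)\,\De m\le C\Lambda .
\end{equation}

\medskip\noindent\emph{Step 4: very large values of $h$.} Let $u$ be equal to $1$ where $h\le e^N$, to $h^2e^{-2N}$ where $e^N\le h\le e^{2N}$, and to $h$ where $h\ge e^{2N}$. Its mean $\bar u$ lies in $[1,2]$, and $\Ent(u)=\bar u\int F(u/\bar u)\,\De m$. Hence, by \eqref{villani} and symmetry,
\[
\int_{\{h>e^{2N}\}}F(h)\,\De m\le C\,\Ent(u)\le C\av{\one_{K>1}(1+w)(u-u')\log(u/u')}.
\]
The last integrand vanishes unless $h>e^N$. In that case $u\le h$ and $1\le u/u'\le K^2$, so that
\[
(u-u')\log(u/u')\le4(h-h')\log K .
\]
By \eqref{Psi}, the pairs with $w\le M/2$ contribute at most $C_MD_a(h)$. For $w>M/2$, distinguishing whether $K^{a/2}\ge w$ or not, we have
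\[
(1+w)\log K\le CK^a\one_{K\ge2}+Cw\log w .
\]
Since $w\le2\max\{v_i^2,v_j^2\}$,
\[
\frac1N\sum_{i\ne j}w\log w\,\one_{w>M/2}\le C\sum_iv_i^2\log(v_i^2)\one_{v_i^2>M/4}.
\]
On $\{h>e^N\}$ we have $\ell(h,v_i^2)\ge\log v_i^2$ and $h\le CG(h)/N$. We conclude that
\begin{equation}\label{step4}
\int_{\{h>e^{2N}\}}F(h)\,\De m\le C_MD_a(h)+C\Lambda .
\end{equation}

Putting together \eqref{step2}, \eqref{step3}, \eqref{step3b} and \eqref{step4},
\[
\Ent(h)\le C_{M,\eta}D_a(h)+C\eta\,\Ent(h),
\]
where $C$ depends on neither $M$ nor $\eta$. Choose $\eta$ with $C\eta\le1/2$, and then $M=\max\{4M_\eta,64/\ve\}$.
\end{proof}

\subsection{Optimality of the exponent}

The next proposition completes the proof of Theorem \ref{EP}. It also shows that the left-hand side of \eqref{main} cannot be replaced by $\cH(\mu P_t|m)$.

\begin{prop}\label{slow}
Let $t\ge0$ and $0<\ve\le e^{-2t}/100$. For all large $N$ there is a probability $\mu=hm$, with $h$ smooth and positive, such that
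\[
\frac N{100}\le\cH(\mu P_t|m)\le\cH(\mu|m)\le N,\qquad D_a(h)\le6N\ve^{1-3a/2}\quad\text{for }0<a\le1 .
\]
\end{prop}

\begin{proof}
Let $\gamma_T$ be the centered Gaussian density of variance $T$, and let $f=(1-\ve)\gamma_1+\ve\gamma_{1/\ve}$. Let $X$ have density $f^{\otimes N}$, and let $\mu$ be the law of $\sqrt NX/|X|$. Its density $h(v)$ is proportional to $\int_0^\infty f^{\otimes N}(rv)r^{N-1}\De r$. By data processing and convexity, $\cH(\mu|m)\le N\cH(f|\gamma_2)\le N$.

The function $x^{1+a}y^{-a}$ is convex and $1$-homogeneous. Jensen's inequality in the radial variable gives
\[
D_a(h)\le(N-1)\Big(\int_{O(2)}\!\int_{\R^2}(f\otimes f)^{1+a}\big((f\otimes f)\circ g\big)^{-a}\,\De g-1\Big).
\]
Write $f\otimes f=\alpha+\beta$, where $\alpha=(1-\ve)^2\gamma_1^{\otimes2}+\ve^2\gamma_{1/\ve}^{\otimes2}$ is invariant under $O(2)$, and $\beta\ge0$ has mass at most $2\ve$. Then $(f\otimes f)\circ g\ge\alpha$. Since $(1+x)^{1+a}\le1+(1+a)x+x^{1+a}$, the expression in parentheses is at most $2\ve+\int\beta^{1+a}\alpha^{-a}$. Using $\alpha\ge\ve^2\gamma_{1/\ve}^{\otimes2}$ and $\gamma_1\le\ve^{-1/2}\gamma_{1/\ve}$, we find
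\[
\int\beta^{1+a}\alpha^{-a}\le4\ve^{1-a}\int\gamma_1^{1+a}\gamma_{1/\ve}^{-a}\le4\ve^{1-3a/2}.
\]

For the lower bound, couple $X$ with a standard Gaussian vector $G$ so that $X_i=G_i$ except with probability $\ve$. The walk acts on its starting point through an independent random orthogonal matrix $Q_t$. Each particle collides at rate at most $2$, so the expected number of initial coordinates on which $(Q_tX)_1$ depends is at most $e^{2t}$. Hence $(Q_tX)_1$ equals the standard Gaussian variable $(Q_tG)_1$ with probability at least $0.99$. As $N\to\infty$, $|X|^2/N\to2-\ve$. So for large $N$ the event $|v_1|\le1$ has probability at least $0.8$ under $\mu P_t$, and at most $0.7$ under $m$. Pinsker's inequality, exchangeability and Lemma \ref{sphere}(ii) give $\cH(\mu P_t|m)\ge N/100$.
\end{proof}

\subsection{Reverse hypercontractivity and the entropic cost}

For $f>0$ let $\|f\|_p=(\int f^p\De m)^{1/p}$ if $p\ne0$, and $\|f\|_0=\exp\int\log f\,\De m$.

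\begin{theorem}[Reverse hypercontractivity]\label{RH}
Let $0<r<3/5$. There is $\lambda>0$, depending only on $r$, such that for all $N\ge2$ and all continuous $f>0$,
\[
\|P_tf\|_q\ge\|f\|_p\qquad\text{whenever}\quad\frac r{r-1}\le q\le p\le r\quad\text{and}\quad e^{\lambda t}\ge\frac{1-q}{1-p}.
\]
For $3/5<r<1$ there is no such $\lambda$.
\end{theorem}

\begin{proof}
We may assume that $f$ is smooth. Put $a(q)=-1/q$ for $q<0$ and $a(q)=1/q-1$ for $0<q<1$. In both cases $a(q)(1+a(q))=(1-q)/q^2$ and
\[
\int f^{q-1}Lf\,\De m=\int fL(f^{q-1})\,\De m=D_{a(q)}(f^q).
\]
Let $q(t)=1-(1-p)e^{\lambda t}$, $h=(P_tf)^{q(t)}$ and $a=a(q(t))$. Whenever $q(t)\ne0$,
\begin{equation}\label{gross}
\Big(\int h\,\De m\Big)\frac{\De}{\De t}\log\|P_tf\|_{q(t)}=D_a(h)-\lambda\,a(1+a)\,\Ent(h).
\end{equation}
As long as $r/(r-1)\le q(t)\le r$, we have $a\ge a(r)>2/3$. By Theorem \ref{EP} and \eqref{monotone}, the right-hand side is then nonnegative if $\lambda$ is small in terms of $r$. The function $t\mapsto\|P_tf\|_{q(t)}$ is continuous, also when $q(t)=0$. This proves the claim for $e^{\lambda t}=(1-q)/(1-p)$. For larger $t$, note that $t\mapsto\|P_tf\|_q$ is nondecreasing by Jensen's inequality.

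Conversely, suppose that the claim holds for some $r>3/5$. Taking $p=r$ and $t=0$ in \eqref{gross} gives the inequality of Theorem \ref{EP} with $a=a(r)<2/3$, which is impossible.
\end{proof}

\begin{cor}[Entropic Talagrand inequality]\label{corETI}
There is a numerical $\lambda>0$ such that, with $\theta(t)=\max\{2,(1-e^{-\lambda t})^{-1}\}$, for all $N\ge2$, all $s,t>0$ and all probabilities $\mu,\nu$ on $\Sp$,
\[
\cT_{s+t}(\mu,\nu)\le\theta(s)\cH(\mu|m)+\theta(t)\cH(\nu|m).
\]
In particular, $R_{0,s+t}(A_1\times A_2)\ge m(A_1)^{\theta(s)}m(A_2)^{\theta(t)}$ for all Borel sets $A_1,A_2$.
\end{cor}

\begin{proof}
We use the duality argument of \cite{CR}. Apply Theorem \ref{RH} with $r=1/2$, $p=1/\theta(t)$ and $q=-1/(\theta(s)-1)$. These satisfy $(1-q)/(1-p)\le e^{\lambda(s+t)}$. For $f=e^\varphi$, inequality \eqref{DV} gives
\[
\int\log f\,\De\nu-\int\log P_{s+t}f\,\De\mu\le\frac{\cH(\nu|m)}p+\frac{\cH(\mu|m)}{|q|}+\log\frac{\|f\|_p}{\|P_{s+t}f\|_q}.
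\]
The last term is nonpositive, and we conclude by \eqref{kanto}. For the second assertion, let $\mu$ and $\nu$ be $m$ conditioned on $A_1$ and on $A_2$. Every coupling $\pi$ is then carried by $A_1\times A_2$, so that $\cH(\pi|R_{0,s+t})\ge-\log R_{0,s+t}(A_1\times A_2)$.
\end{proof}

\section{Entropic Talagrand inequality at large times}

Constants close to $1$ in Corollary \ref{corETI} correspond to exponents outside the range of Theorem \ref{RH}, so they cannot be reached through \eqref{gross}. We obtain them by a different argument.

\begin{theorem}[Exponential relaxation]\label{long}
There are numerical constants $C,\lambda>0$ such that for all $N\ge2$, all $s,t\ge1$ and all probabilities $\mu,\nu$ on $\Sp$,
\begin{equation}\label{long1}
\cH(m|\mu P_t)\le\cT_t(m|\mu)\le Ce^{-\lambda t}\Big(\cH(\mu|m)+N\exp(-e^{\lambda t})\Big)
\end{equation}
and
\begin{equation}\label{long2}
\cT_{s+t}(\mu,\nu)\le(1+Ce^{-\lambda s})\cH(\mu|m)+(1+Ce^{-\lambda t})\cH(\nu|m)+CN\exp\big(-e^{\lambda(s\wedge t)}\big).
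\end{equation}
\end{theorem}

The proof steers $\mu$ to $m$ in three stages. We first accelerate the collisions of very fast particles, then let the walk run freely, and finally apply Corollary \ref{corETI}. We begin with the free stage.

\subsection{Free evolution}

\begin{prop}\label{tangent}
There are numerical constants $C,c>0$ such that $\Ent(P_th)\le Ce^{-ct}\cD_2(h)$ for all $t\ge0$ and all continuous $h>0$.
\end{prop}

\begin{proof}
We may assume that $h$ is a smooth probability density. It suffices to show that
\begin{equation}\label{fisher}
I(P_th)\le Ce^{-ct}I_2(h).
\end{equation}
Indeed $P_t$ commutes with $e^{r\Delta}$, so that \eqref{debruijn} and Lemma \ref{diss} then give the result.

Write the walk as $V_t=Q_tV_0$, where $V_0$ has law $hm$ and $Q_t$ is the product of the orthogonal maps used up to time $t$. Differentiating $P_th(v)=\E\,h(Q_t^{-1}v)$ gives
\[
\nabla\log P_th(V_t)=\E\big[Q_t\sigma(V_0)\,\big|\,V_t\big].
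\]
Let $Z_t$ be the conditional expectation of $Q_t\sigma(V_0)$ given the collision times, the colliding pairs and the path of $V$. By Jensen's inequality, $I(P_th)\le\E|Z_t|^2$. Given these data, the choices between rotation and reflection are independent and fair. So $(V_t,Z_t)$ is a Markov process, with $Z_0=\sigma(V_0)$, on which a collision acts by
\[
(z_i',z_j')=\frac{v_iz_i+v_jz_j}w\,(v_i',v_j').
\]
It satisfies $v\cdot z=0$ and $|z'|\le|z|$. Call $\mathcal L$ its generator, and put
\[
y_i=v_iz_i,\qquad Y=\sum_iy_i^2,\qquad\kappa=\frac1N\sum_iv_i^4\ge1,\qquad T=\frac1N\sum_{i\ne j}\frac{(v_iz_j-v_jz_i)^2}w .
\]
We have $\mathcal L|z|^2=-T$. A collision splits both $y_i+y_j$ and $v_i^2+v_j^2$ in the proportions $\cos^2\vartheta,\sin^2\vartheta$, with $\vartheta$ uniform. Since $\E(\cos^4\vartheta+\sin^4\vartheta)=3/4$, $\sum y_i=0$ and $\sum v_i^2=N$,
\[
\mathcal LY=-\Big(\frac12+\frac1N\Big)Y,\qquad\mathcal L\kappa=\frac32-\Big(\frac12+\frac1N\Big)\kappa,\qquad\mathcal L(\kappa|z|^2)\le|z|^2\mathcal L\kappa .
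\]

Suppose that $\kappa\le6$. The set $S=\{i:v_i^2\ge1/2\}$ carries energy at least $N/2$, so $|S|\ge N/24$ by Cauchy--Schwarz. For $i\in S$ and $j\notin S$ we have
\[
z_i^2\le2y_i^2,\qquad z_j^2\le4\,\frac{(v_iz_j-v_jz_i)^2}w+2z_i^2 .
\]
Averaging over $i\in S$ and summing over $j$ gives $|z|^2\le100(T+Y)$. If instead $\kappa>6$, then $\mathcal L\kappa\le-\kappa/4$. In both cases,
\[
\mathcal L(\kappa|z|^2)\le-\tfrac14\kappa|z|^2+150(T+Y).
\]
Thus $W=(\kappa+150)|z|^2+600Y$ satisfies $\mathcal LW\le-\frac14\kappa|z|^2-150Y\le-cW$, with $c=1/604$. It follows that $\E|Z_t|^2\le e^{-ct}\,\E W(V_0,Z_0)$. Finally, expanding the square and using $v\cdot z=0$,
\[
\kappa|z|^2+Y=\frac1N\sum_{i\ne j}v_i^2(v_iz_j-v_jz_i)^2 .
\]
For $z=\sigma$ this is at most $\frac1N\sum_{i\ne j}w^2\tau^2$, which proves \eqref{fisher}.
\end{proof}

\subsection{Accelerating the fast particles}

\begin{prop}\label{accel}
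There are numerical constants $C,M_0$ with the following property. Let $M\ge M_0$, and let $\mu=hm$ be a probability with $h$ continuous and positive. Then there are $u\in[0,1]$ and a probability $\tilde\mu=\tilde hm$, with $\tilde h$ continuous and positive, such that
\[
\cD_2(\tilde h)\le4M^2\,\cH(\mu|m),\qquad\cT_u(\tilde\mu|\mu)\le\frac CM\Big(\cH(\mu|m)+Ne^{-M/1600}\Big).
\]
\end{prop}

\begin{proof}
Let $\beta(w)=1\vee(w/M)^2$, and let $L_M$ be obtained from $L$ by multiplying the rate of each pair by $\beta(w)$. It is bounded on $C(\Sp)$, and it is symmetric in $L^2(m)$ because collisions conserve $w$. Put $f_s=e^{sL_M}h$ and $\mu_s=f_sm$. Since $(1+w)^2\le4M^2\beta(w)$,
\[
-\frac{\De}{\De s}\Ent(f_s)=\av{\beta(w)\big(f_s\log(f_s/f_s')-f_s+f_s'\big)}\ge\frac{\cD_2(f_s)}{4M^2}.
\]
Hence the first bound holds for $\tilde h=f_u$, with some $u\in[0,1]$.

Given $\varphi\in C(\Sp)$, let $\varphi_s=\log P_{u-s}e^\varphi$. Then
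\[
\frac{\De}{\De s}\int\varphi_s\,\De\mu_s=\av{f_s\big(\beta(w)(\varphi_s'-\varphi_s)-e^{\varphi_s'-\varphi_s}+1\big)}\le\av{f_s\,\beta(w)\log\beta(w)}.
\]
As $\log\beta(w)\le4\sqrt{w/M}\,\one_{w>M}$, formula \eqref{kanto} yields
\begin{equation}\label{cost}
\cT_u(\mu_u|\mu)\le\frac4{\sqrt M}\int_0^1\!\!\int\Gamma\,\De\mu_s\,\De s,\qquad\Gamma(v)=\frac1N\sum_{i\ne j}\beta(w)\sqrt w\,\one_{w>M}.
\end{equation}

We estimate this integral with the function $U=U_b$ of \eqref{Ub}, for $b=\sqrt M/10$. Let $\mathcal E(v)=\sum_iv_i^2\one_{v_i^2>M/200}$, so that $0\le U\le\mathcal E$. Denote by $d_{ij}$ the mean change of $U$ in a collision of the pair $(i,j)$. We always have $d_{ij}\le w\one_{w>b^2}$, so the pairs with $w\le M$ contribute at most $4\mathcal E$ to $L_MU$. For $w>M$ we use the identity
\[
(|x|-b)_+^2=x^2-2b|x|+b^2-(b-|x|)_+^2
\]
and the fact that $|v_i'|+|v_j'|$ has mean $4\sqrt w/\pi$. They give
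\[
d_{ij}\le-2b\Big(\frac4\pi\sqrt w-|v_i|-|v_j|\Big)+2b^2\le-\frac b3\sqrt w+2b\min\{|v_i|,|v_j|\}.
\]
Now $\sum_j|v_j|\le N$, $\beta(2x)\le4\beta(x)$ and $\Gamma\ge\frac12\sum_i\beta(v_i^2)|v_i|\one_{v_i^2>M}$. Therefore
\[
\frac1N\sum_{i\ne j}\beta(w)\min\{|v_i|,|v_j|\}\one_{w>M}\le8\sum_i\beta(v_i^2)\one_{v_i^2>M/2}\le\frac{16\,\Gamma}{\sqrt M}+\frac{16\,\mathcal E}M .
\]
For $M$ larger than a numerical constant we obtain $L_MU\le-\frac b6\Gamma+5\mathcal E$. Integrating against $\mu_s$ over $s\in[0,1]$,
\[
\frac b6\int_0^1\!\!\int\Gamma\,\De\mu_s\,\De s\le6\sup_{s\le1}\int\mathcal E\,\De\mu_s\le48\Big(\cH(\mu|m)+Ne^{-M/1600}\Big).
\]
The last step uses Lemma \ref{tail} and $\cH(\mu_s|m)\le\cH(\mu|m)$. Inserting this in \eqref{cost} proves the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{long}]
The heat flow decreases $\cH(\cdot|m)$, and $\cT_t(m|\cdot)$ is lower semicontinuous. So in proving \eqref{long1} we may assume that $\mu$ has a smooth positive density. Let $c$ be as in Proposition \ref{tangent}, and take $M=e^{ct/3}$ and $\lambda=c/6$. There is a numerical $t_0\ge2$ such that $M\ge M_0$ and $M/1600\ge e^{\lambda t}$ for $t\ge t_0$. For $1\le t\le t_0$, \eqref{long1} follows from Corollary \ref{corETI}.

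For $t\ge t_0$, let $u$ and $\tilde\mu$ be given by Proposition \ref{accel}, and let $\zeta=\tilde\mu P_{t-1-u}$. By \eqref{triangle}, Corollary \ref{corETI} and Proposition \ref{tangent},
\begin{align*}
\cT_t(m|\mu)&\le\cT_u(\tilde\mu|\mu)+\cT_1(m|\zeta)\le\cT_u(\tilde\mu|\mu)+C\cH(\zeta|m)\\
&\le\frac CM\Big(\cH(\mu|m)+Ne^{-M/1600}\Big)+Ce^{-ct}M^2\,\cH(\mu|m).
\end{align*}
Since $e^{-ct}M^2=1/M$, this proves \eqref{long1}. Finally, \eqref{triangle} and the symmetry of $R_{0t}$ give $\cT_{s+t}(\mu,\nu)\le\cT_s(\mu,m)+\cT_t(\nu,m)$, and \eqref{long2} follows.
\end{proof}

\begin{remark}
Consider the measures of Proposition \ref{slow}, for large $t$. A typical configuration under $\mu P_t$ still has about half of its energy in rare fast particles. Yet \eqref{long1} shows that $\mu P_t$ gives mass at least $\frac14\exp(-Ce^{-\lambda t}N)$ to every set of $m$-measure at least $1/2$. The event that the gas has already thermalized is thus a large deviation whose rate decays exponentially in time.
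\end{remark}

\section{Appendix}

We state here the standard facts used above. The first is the Gibbs variational principle: for a probability $\pi$ and a bounded measurable $\varphi$,
\begin{equation}\label{DV}
\int\varphi\,\De\mu\le\cH(\mu|\pi)+\log\int e^\varphi\,\De\pi ,
\end{equation}
with equality when $\mu$ is proportional to $e^\varphi\pi$. The next one is a case of the Kantorovich duality for general costs, see \cite{GRST}.

\begin{lemma}[Dual formulation of the entropic cost]\label{dual}
Formula \eqref{kanto} holds for all probabilities $\mu,\nu$ on $\Sp$.
\end{lemma}

\begin{proof}
The map $\nu\mapsto\cT_t(\nu|\mu)$ is convex, and it is weakly lower semicontinuous because $\Sp$ is compact. By \eqref{DV}, applied to each $P_t(v,\cdot)$, its Legendre transform on $C(\Sp)$ is $\varphi\mapsto\int\log P_te^\varphi\,\De\mu$. Conclude by the Fenchel--Moreau theorem.
\end{proof}

\begin{lemma}[Two inequalities on the sphere]\label{sphere}
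Let $N\ge2$.
\begin{enumerate}
\item[(i)] \emph{(Mueller and Weissler \cite{MW}.)} For smooth $h>0$, $\Ent(h)\le\frac N{2(N-1)}I(h)$.
\item[(ii)] \emph{(Carlen, Lieb and Loss \cite{CLL}.)} If $\mu_i$ and $m_i$ are the laws of $v_i$ under $\mu$ and $m$, then $\sum_i\cH(\mu_i|m_i)\le2\cH(\mu|m)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Energy of the fast particles]\label{tail}
For every probability $\mu$ on $\Sp$ and every $r>0$,
\[
\int\sum_iv_i^2\one_{v_i^2>r}\,\De\mu\le8\cH(\mu|m)+8Ne^{-r/8}.
\]
\end{lemma}

\begin{proof}
The even moments of $m_i$ are at most those of a standard Gaussian, so $\int e^{3x^2/8}\De m_i\le2$. Hence $\int\exp(\frac14x^2\one_{x^2>r})\,\De m_i\le1+2e^{-r/8}$. Apply \eqref{DV} to each marginal, and sum using Lemma \ref{sphere}(ii).
\end{proof}

\end{document}
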